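\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SO}{\mathrm{SO}_2}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every quasi-convex area comes from an energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quasi-convex definition of area is induced by a quasi-convex
definition of energy. In any complete metric space, the discs minimizing this energy
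minimize the given area and are $2$-quasiconformal, and the constant $2$ is optimal.
For the Hausdorff area we find an energy whose minimizers are exactly the
infinitesimally isotropic area minimizers. We also prove that the optimal
quasiconformality constant for minimizers of the Korevaar--Schoen energy is $\sqrt2$.
These results answer questions of Lytchak and Wenger.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In Euclidean space and in Riemannian manifolds, discs of least area are found by
minimizing the Dirichlet energy. The tangent planes of a Sobolev disc in a metric
space $X$ are normed planes, so there are many reasonable ways to measure its energy
and its area. Lytchak and Wenger showed in \cite{LW17b} that the two notions can still
be matched. Every definition of energy $\I$ induces a definition of area $\mu^{\I}$.
Their main result, \cite[Theorem 4.3]{LW17b}, says that if $\I$ is quasi-convex and
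$X$ is proper, then a disc of least $\I$-energy spanning a Jordan curve is
quasiconformal and has least $\mu^{\I}$-area.

In this approach the energy dictates the area. The Reshetnyak energy leads to the
inscribed Riemannian area and the Korevaar--Schoen energy to the so-called Dirichlet
area. Neither is the Hausdorff measure. For a general quasi-convex area,
$\sqrt2$-quasiconformal minimizers exist by \cite{LW17a}, but they are obtained by
minimizing two functionals one after the other. In \cite[Subsection 1.2]{LW17b} it is
observed that the areas induced by quasi-convex energies are dense among all
quasi-convex areas. It is asked there which areas are induced, and in particular
whether the Hausdorff, Holmes--Thompson and Benson areas are.

The aim of this article is to extend the theorem of Lytchak and Wenger to all
quasi-convex areas and all complete metric spaces, with optimal control of the
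parametrization.

\subsection{Energy and area minimizers}
For a Jordan curve $\Gamma$ in $X$, let $\Lambda(\Gamma,X)$ be the set of maps in
$W^{1,2}(D,X)$ whose trace is a weakly monotone parametrization of $\Gamma$. A
definition of area $\mu$ is given by its Jacobian $\J^\mu$, a function on seminorms on
$\R^2$. We write $I_+^2$ for the integrand of the Reshetnyak energy, and
$q(\mu)\in[\frac12,1]$ for the infimum of the ratio of $\mu$ to the inscribed
Riemannian area $\mu^i$. Section \ref{sec:prelim} contains the precise definitions.

\begin{thm}\label{thm:all}
Let $\mu$ be a quasi-convex definition of area. Then
$$\I_\mu:=\max\{\J^\mu,\ q(\mu)\cdot I_+^2\}$$
is a quasi-convex definition of energy which induces $\mu$. If $\Gamma$ is a Jordan
curve in a complete metric space $X$, then every minimizer of the $\I_\mu$-energy in
$\Lambda(\Gamma,X)$ minimizes the $\mu$-area in $\Lambda(\Gamma,X)$ and is
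$2$-quasiconformal.

The constant $2$ cannot be improved by another choice of energy. Every definition of
energy which induces the Benson area has a minimizer, with values in a normed plane,
which is not $Q$-quasiconformal for any $Q<2$.
\end{thm}

Quasi-convex energies induce quasi-convex areas by \cite[Theorem 4.2]{LW17b}. Hence
\emph{a definition of area is induced by a quasi-convex energy if and only if it is
quasi-convex}. If $X$ is proper and $\Lambda(\Gamma,X)$ is not empty, then every
quasi-convex energy has a minimizer, by \cite[Theorem 5.4 and Proposition 7.5]{LW17a}.
The regularity theorem \cite[Theorem 4.4]{LW17b} applies to all the energies
constructed here.

The passage from energy minimizers to area minimizers needs neither of the two
hypotheses made in \cite{LW17b}, and it has a converse. Call a seminorm
\emph{$\I$-minimal} if it minimizes $\I$ on its $\SL$-orbit.

\begin{thm}\label{thm:general}
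Let $\I$ be any definition of energy and let $\Gamma$ be a Jordan curve in a complete
metric space $X$. A map $u\in\Lambda(\Gamma,X)$ minimizes the $\I$-energy in
$\Lambda(\Gamma,X)$ if and only if it minimizes the $\mu^{\I}$-area in
$\Lambda(\Gamma,X)$ and almost all of its approximate metric derivatives are
$\I$-minimal.
\end{thm}

For the Reshetnyak energy this is due to Fitzi and Wenger
\cite[Theorem 1.4 and Proposition 5.1]{FW20}, and we follow their method.

\subsection{The Hausdorff area}
For $\mu\ne\mu^i$, the minimizers in Theorem \ref{thm:all} need not be conformal even
in Euclidean space. The usual substitute for conformality in metric spaces is
\emph{infinitesimal isotropy}: the largest ellipse in the unit ball of almost every
non-zero derivative is a round disc. It implies $\sqrt2$-quasiconformality, and it is
the same as weak conformality if $X$ is a Riemannian manifold. For the Hausdorff area
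$\mu^b$ we recover the classical picture in full.

\begin{thm}\label{thm:hausdorff}
There is a quasi-convex definition of energy $\I$ which induces $\mu^b$ and whose
minimal seminorms are exactly the isotropic ones. Thus, for any Jordan curve $\Gamma$
in a complete metric space $X$, the minimizers of the $\I$-energy in
$\Lambda(\Gamma,X)$ are exactly the infinitesimally isotropic minimizers of the
Hausdorff area in $\Lambda(\Gamma,X)$.
\end{thm}

The Reshetnyak energy plays this role for $\mu^i$. The corresponding statement is false
for the Benson area, by Theorem \ref{thm:all}, and for the Holmes--Thompson area, by
Remark \ref{rem:ht}. The energy in Theorem \ref{thm:hausdorff} comes from a compactness
argument, and we do not settle the following questions.

\begin{quest}
Is there a closed formula for an energy as in Theorem \ref{thm:hausdorff}? What is the
best quasiconformality constant among the quasi-convex energies which induce the
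Holmes--Thompson area?
\end{quest}

\subsection{The Korevaar--Schoen energy}
Minimizers of the Korevaar--Schoen energy were shown in \cite{LW17a} to be
$(2\sqrt2+\sqrt6)$-quasiconformal. Problem 1.3 of \cite{LW17b} asks for the optimal
constant.

\begin{thm}\label{thm:ks}
Let $\Gamma$ be a Jordan curve in a complete metric space $X$. Every minimizer of the
Korevaar--Schoen energy in $\Lambda(\Gamma,X)$ is $\sqrt2$-quasiconformal. The constant
$\sqrt2$ is optimal.
\end{thm}

The same problem asks for a description of the minimal norms and of the Dirichlet area.
These are given in Lemma \ref{lem:moment} and Remark \ref{rem:dirichlet}.

\subsection{Some additional comments}
An energy which induces $\mu$ is a metric analogue of a dominance function for a
parametric integrand, in the sense of Morrey and of Hildebrandt and von der Mosel
\cite{HM03}. Once the formula for $\I_\mu$ is written down, it is easy to see that it
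induces $\mu$. The work in Theorem \ref{thm:all} lies in the constant $2$. One step
compares an arbitrary quasi-convex area with the Holmes--Thompson area. It is a
pointwise version of the approximation of Finsler surfaces by square-celled surfaces,
for which see \cite{Cos20}.

The proof of Theorem \ref{thm:hausdorff} starts from the calibrations with which Burago
and Ivanov \cite{BI12} proved the quasi-convexity of $\mu^b$. The new ingredient is a
strict form of their theorem, Proposition \ref{prop:strict}. It says that, up to a small
error, the difference of a large multiple of $\mu^b$ and $\mu^i$ can still be calibrated
at any given norm.

\section{Preliminaries}\label{sec:prelim}
We use the conventions of \cite{LW17b}, where the facts recalled below can be found.

\subsection{Seminorms and convex bodies}
The open unit disc is denoted by $D$ and the Lebesgue measure of $K\subset\R^2$ by
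$|K|$. We put $v\wedge w=\det(v,w)$. Let $\mathfrak S_2$ be the space of seminorms on
$\R^2$, with the topology of uniform convergence on $S^1$, and let $s_0$ be the
Euclidean norm. A seminorm $s$ is \emph{$Q$-quasiconformal} if
$\max_{S^1}s\le Q\min_{S^1}s$.

We write $B_s$ for the unit ball of $s$, and $K_s$ for the compact convex symmetric set
with support function $s$. Then $s\le s'$ if and only if $K_s\subset K_{s'}$, and
$K_{s\circ T}=T^tK_s$. For a function $F$ on $\mathfrak S_2$ we also write $F(K_s)$ in
place of $F(s)$. A seminorm $s$ is \emph{isotropic} if $s=0$, or if $s$ is a norm and
the ellipse $L_s$ of largest area in $B_s$ is a round disc.

\subsection{Definitions of area}
A definition of area $\mu$ is given by a monotone function
$\J^\mu:\mathfrak S_2\to[0,\infty)$ such that $\J^\mu(s_0)=1$ and
$\J^\mu(s\circ T)=|\det T|\,\J^\mu(s)$ for all linear maps $T$. This function is
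continuous, and it is positive exactly on norms. The Hausdorff, Holmes--Thompson, Benson
and inscribed Riemannian areas $\mu^b,\mu^{ht},m^*,\mu^i$ are given on norms by
\begin{align*}
\J^b(s)&=\pi/|B_s|, & \J^{ht}(s)&=|K_s|/\pi,\\
\J^*(s)&=\max_{w,w'\in K_s}|w\wedge w'|, & \J^i(s)&=\pi/|L_s|.
\end{align*}
One always has $\J^\mu\le\J^i\le2\J^\mu$. The number $q(\mu)$ is the infimum of
$\J^\mu/\J^i$ over all norms.

\subsection{Definitions of energy}
A definition of energy is a continuous, monotone, $2$-homogeneous and $\SO$-invariant
function $\I:\mathfrak S_2\to[0,\infty)$ which vanishes only at $0$. Any two of them are
comparable. The Reshetnyak and Korevaar--Schoen energies are given by
$$I_+^2(s)=\max_{S^1}s^2,\qquad I^2(s)=\frac1\pi\int_{S^1}s^2 .$$
The induced area $\mu^{\I}$ has the Jacobian
$$\J^{\I}(s)=\lambda_{\I}\cdot\inf\{\I(s\circ T)\mid T\in\SL\},$$
where $\lambda_{\I}$ is chosen so that $\J^{\I}(s_0)=1$. The infimum is attained if $s$
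is a norm. Thus $\J^{\I}\le\lambda_{\I}\I$, with equality exactly on the $\I$-minimal
seminorms. If $\I$ is not invariant under reflections, then $\J^{\I}$ need not be
either. This plays no role in Section \ref{sec:general}, and the energies which we
construct are invariant under reflections.

By \cite[Lemma 3.2 and Corollary 3.3]{LW17b},
\begin{equation}\label{eq:resh}
\J^i(s)=\inf_{T\in\SL}I_+^2(s\circ T),\qquad
\J^i(s)=I_+^2(s)\iff s\text{ is isotropic}.
\end{equation}

\subsection{Energy and area of Sobolev maps}
A map $u\in W^{1,2}(D,X)$ has an approximate metric derivative
$\apmd u_z\in\mathfrak S_2$ at almost every $z\in D$. Its energy $E_{\I}(u)$ and its area
$\Area_\mu(u)$ are the integrals over $D$ of $\I(\apmd u_z)$ and $\J^\mu(\apmd u_z)$. The
map is called $Q$-quasiconformal, or infinitesimally isotropic, if almost all
$\apmd u_z$ are $Q$-quasiconformal, or isotropic. We have
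\begin{equation}\label{eq:areaenergy}
\Area_{\mu^{\I}}(u)\le\lambda_{\I}E_{\I}(u),
\end{equation}
with equality if and only if almost all $\apmd u_z$ are $\I$-minimal. Precomposition
with a diffeomorphism $\phi$ of $\bar D$ preserves $\Lambda(\Gamma,X)$, and
$\apmd(u\circ\phi)_w=\apmd u_{\phi(w)}\circ D\phi_w$ almost everywhere.

\subsection{Quasi-convexity}
For a linear map $L$ from $\R^2$ to a normed space, let $\|L\cdot\|$ be the seminorm
$v\mapsto\|Lv\|$. A continuous function $F:\mathfrak S_2\to[0,\infty)$ is
\emph{quasi-convex} if
$$\pi F(\|L\cdot\|)\le\int_DF(\|D\psi_z\cdot\|)\,dz$$
for every finite-dimensional normed space $Y$, every linear $L:\R^2\to Y$ and every
smooth immersion $\psi:\bar D\to Y$ which agrees with $L$ on $S^1$. Sums and maxima of
quasi-convex functions are clearly quasi-convex. The two energies and the four areas
listed above are quasi-convex.

If $F$ is a quasi-convex Jacobian or definition of energy, then
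$u\mapsto\int_DF(\apmd u_z)\,dz$ is lower semi-continuous along sequences of bounded
energy which converge in $L^2$, see \cite[Theorem 5.4]{LW17a}. We need the following
standard consequence.

\begin{lem}\label{lem:rankone}
Let $F$ be a quasi-convex Jacobian or definition of energy. Let $L_0,L_1:\R^2\to Y$ be
linear maps whose difference has rank one, and put $L_t=(1-t)L_0+tL_1$. Then for
$0<t<1$,
$$F(\|L_t\cdot\|)\le(1-t)F(\|L_0\cdot\|)+tF(\|L_1\cdot\|).$$
\end{lem}

\begin{proof}
Write $(L_1-L_0)v=f(v)y$ with $y\in Y$. Let $\phi$ be a $1$-periodic Lipschitz function
with slope $1-t$ on $(0,t)$ and slope $-t$ on $(t,1)$. The maps
$z\mapsto L_tz+k^{-1}\phi(kf(z))y$ converge uniformly to $L_t$. Their derivatives take
only the values $L_0$ and $L_1$, in proportions which tend to $1-t$ and $t$. Now apply
lower semi-continuity.
\end{proof}

\section{Energy minimizers in complete spaces}\label{sec:general}

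\subsection{Main lemma}
The following is Morrey's lemma on $\eps$-conformal mappings \cite{Mor48} for an
arbitrary energy. As in \cite{FW20}, only smooth isothermal coordinates are needed.

\begin{lem}\label{lem:morrey}
Let $\I$ be a definition of energy, $u\in W^{1,2}(D,X)$ and $\eps>0$. Then there is an
orientation preserving diffeomorphism $\phi$ of $\bar D$ with
$\lambda_{\I}E_{\I}(u\circ\phi)<\Area_{\mu^{\I}}(u)+\eps$.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the space of symmetric trace-free $2\times2$ matrices. Every
$T\in\SL$ has the form $e^SR$ with $S\in\mathfrak p$ and $R\in\SO$. Put
$s_z=\apmd u_z$. For a bounded measurable map $S:D\to\mathfrak p$ set
$$G(S)=\int_D\I(s_z\circ e^{S(z)})\,dz .$$
The integrand is at most $C\cdot I_+^2(s_z)$, where $C$ depends only on $\I$ and
$\sup|S|$.

Let $(S_j)$ be dense in $\mathfrak p$. As $N\to\infty$, the integrable functions
$\lambda_{\I}\min_{j\le N}\I(s_z\circ e^{S_j})$ decrease to $\J^{\I}(s_z)$. Hence there is
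a measurable map $S$ with finitely many values such that
$\lambda_{\I}G(S)<\Area_{\mu^{\I}}(u)+\eps$. This map is an almost everywhere limit of
uniformly bounded smooth maps with compact support in $D$. By dominated convergence we
may assume that $S$ itself is smooth and compactly supported.

By the existence of global isothermal coordinates \cite[Theorem 5.2.4]{AIM09} and the
Riemann mapping theorem for smooth domains, there is an orientation preserving
diffeomorphism $\phi$ of $\bar D$ which is conformal from the Euclidean metric to the
Riemannian metric $|e^{-S(z)}v|$. This means that
$$D\phi_w=(\det D\phi_w)^{1/2}\,e^{S(\phi(w))}R_w\quad\text{with }R_w\in\SO .$$
The chain rule and a change of variables give $E_{\I}(u\circ\phi)=G(S)$.
\end{proof}

\subsection{Characterization of energy minimizers}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:areaenergy} and Lemma \ref{lem:morrey}, the functionals
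$\lambda_{\I}E_{\I}$ and $\Area_{\mu^{\I}}$ have the same infimum $m$ on
$\Lambda(\Gamma,X)$. Every $u\in\Lambda(\Gamma,X)$ satisfies
$$m\le\Area_{\mu^{\I}}(u)\le\lambda_{\I}E_{\I}(u).$$
Thus $u$ minimizes the energy if and only if both inequalities are equalities.
\end{proof}

\begin{rem}\label{rem:sharp}
Every $\I$-minimal norm $s$ is the derivative of an energy minimizer. Indeed, let
$X=(\R^2,s)$ and $\Gamma=S^1$. The trace of any $v\in\Lambda(\Gamma,X)$ has degree
$\pm1$, so $\int_D\det Dv=\pm\pi$ and $\Area_{\mu^{\I}}(v)\ge\pi\J^{\I}(s)$. Hence the
inclusion $D\to X$ minimizes the area. By Theorem \ref{thm:general} it minimizes the
energy.
\end{rem}

\section{Energy definition corresponding to an area}\label{sec:all}
In this section $\mu$ is a quasi-convex definition of area, $\J=\J^\mu$ and $q=q(\mu)$.

\subsection{Comparison with parallelograms}
All symmetric parallelograms $P$ are linearly equivalent, so the number
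$\kappa=\J(P)/|P|$ does not depend on $P$.

\begin{lem}\label{lem:square}
We have $\J(K)\le\kappa|K|$ for every symmetric convex body $K$.
\end{lem}

\begin{proof}
By continuity we may assume that $K$ is a polygon. Then $K=\sum_{i=1}^n[-w_i,w_i]$ with
pairwise non-parallel vectors $w_i$, and $|K|=4\sum_{i<j}|w_i\wedge w_j|$. For
$t\in[0,1]^n$ put $F(t)=\J\big(\sum t_i[-w_i,w_i]\big)$. This is the value of $\J$ on the
seminorm induced by the linear map $v\mapsto(t_i\langle w_i,v\rangle)_i$ into
$\ell^1_n$. By Lemma \ref{lem:rankone}, $F$ is convex in each variable separately.
Therefore, for $0<\delta<1$,
$$\delta^2\J(K)=F(\delta,\dots,\delta)\le
\sum_{N\subset\{1,\dots,n\}}\delta^{\#N}(1-\delta)^{n-\#N}F(1_N),$$
where $1_N$ is the indicator vector of $N$. We have $F(1_N)=0$ if $\#N\le1$, and
$F(1_{\{i,j\}})=4\kappa|w_i\wedge w_j|$. Divide by $\delta^2$ and let $\delta\to0$.
\end{proof}

\subsection{Thin bodies have small area}
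For $0<\beta<\pi/2$ let
$$M_\beta=\{(x,y)\in\bar D\mid |y|\le\sin\beta\}.$$

\begin{lem}\label{lem:thin}
If $\beta<\pi/6$ then $\J(M_\beta)<q$.
\end{lem}

\begin{proof}
By \eqref{eq:resh}, the isotropic norms with $I_+^2=1$ form a compact set on which
$\J^i=1$, and every norm is linearly equivalent to one of them. So there is such a norm
$s$ with $\J(s)=q$.

By John's theorem \cite{Bal97}, there are unit vectors $w_j\in K_s$ and numbers $c_j>0$
with $\sum c_j\,w_j\otimes w_j=\mathrm{Id}$. In complex notation this gives
$\sum c_jw_j^2=0$. By Carath\'eodory's theorem, $0$ is in the convex hull of three of the
points $w_j^2$, not necessarily distinct. Hence $K_s$ contains a possibly degenerate
hexagon $H=\conv\{\pm\xi,\pm\zeta,\pm\eta\}$ inscribed in $S^1$, whose consecutive
vertices $\xi,\zeta,\eta,-\xi$ are separated by angles $\alpha_3,\alpha_2,\alpha_1$ with
$$\alpha_1+\alpha_2+\alpha_3=\pi,\qquad 0\le\alpha_2\le\alpha_3\le\alpha_1\le\pi/2 .$$
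We have $|\xi\wedge\eta|=\sin\alpha_1$ and $\alpha_1\ge\pi/3$. It suffices to prove
$\J(M_\beta)<\J(H)$.

Assume first that $\cos\alpha_1<\frac14$. The parallelogram
$P=\conv\{\pm\xi,\pm\eta\}\subset H$ has area $2\sin\alpha_1>\sqrt{15}/2>1.93$. On the
other hand,
$$|M_\beta|=2\beta+\sin2\beta<\frac\pi3+\frac{\sqrt3}2<1.92 .$$
Lemma \ref{lem:square} gives $\J(M_\beta)\le\kappa|M_\beta|<\J(P)\le\J(H)$.

Assume now that $\cos\alpha_1\ge\frac14$. We have $\zeta=a\xi+b\eta$, where
$a=\sin\alpha_2/\sin\alpha_1$ and $b=\sin\alpha_3/\sin\alpha_1$ satisfy $0<a\le b$. The
function $t\mapsto2\sin t+\sin(\pi-\alpha_1-t)$ is concave on the interval
$[\pi-2\alpha_1,\alpha_1]$, which contains $\alpha_2$. Its values at the endpoints are
$(4\cos\alpha_1+1)\sin\alpha_1$ and $2\sin\alpha_1+\sin2\alpha_1$, and both are at least
$2\sin\alpha_1$. Therefore $2a+b\ge2$. It follows that
$$\tfrac23(\xi+\eta)=\tfrac2{3b}\,\zeta+\tfrac{2(b-a)}{3b}\,\xi\in H,$$
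since the two coefficients are non-negative and their sum is at most $1$.

Let $T$ be the linear map which sends $\xi$ and $\eta$ to the corners
$(\cos\beta,\pm\sin\beta)$ of $M_\beta$. Then
$|\det T|=\sin2\beta/\sin\alpha_1<1$. The set $TH$ contains the four corners and the
points $\pm(\frac43\cos\beta,0)$. Since $\frac43\cos^2\beta>1$, it also contains the
points $\pm(1/\cos\beta,0)$, where the tangents to $S^1$ at the corners meet. Thus
$M_\beta\subset TH$, and $\J(M_\beta)\le|\det T|\,\J(H)<\J(H)$.
\end{proof}

\subsection{The constant $2$ and its optimality}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Clearly $\I_\mu$ is a definition of energy. It is quasi-convex, being the maximum of two
quasi-convex functions. By \eqref{eq:resh} and the definition of $q$,
$$\inf_{T\in\SL}\I_\mu(s\circ T)=\max\{\J(s),\,q\J^i(s)\}=\J(s).$$
So $\I_\mu$ induces $\mu$, and $s$ is $\I_\mu$-minimal if and only if
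$qI_+^2(s)\le\J(s)$.

Let $s$ be $\I_\mu$-minimal and scaled so that $\max_{S^1}s=1$. Then $\J(s)\ge q$. If
$\min_{S^1}s<\frac12$, then a rotated copy of $K_s$ lies in $M_\beta$ for some
$\beta<\pi/6$. This contradicts Lemma \ref{lem:thin}. Hence all $\I_\mu$-minimal
seminorms are $2$-quasiconformal, and the statement about minimizers follows from
Theorem \ref{thm:general}.

Now let $\I$ be any definition of energy which induces $m^*$. Consider the hexagons
$H=\conv\{\pm w_1,\pm w_2,\pm w_3\}$, where the $w_j$ span $\R^2$ and
$w_1+w_2+w_3=0$. This family is $\SL$-invariant, so it contains an $\I$-minimal member
$H$. Two of the three lines $\R w_j$, say the first two, meet at an angle
$\theta\le\pi/3$. Put $P=\conv\{\pm w_1,\pm w_2\}$. The three numbers $|w_i\wedge w_j|$
with $i<j$ are equal, so $\J^*(P)=\J^*(H)$. By monotonicity,
$$\J^*(P)\le\lambda_{\I}\I(P)\le\lambda_{\I}\I(H)=\J^*(H)=\J^*(P).$$
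Thus the support function $s$ of $P$ is $\I$-minimal. On a unit vector orthogonal to the
bisector of the angle $\theta$, the value of $s$ is
$$\sin(\theta/2)\max\{|w_1|,|w_2|\}\le\tfrac12\max_{S^1}s .$$
So $s$ is not $Q$-quasiconformal for any $Q<2$, and Remark \ref{rem:sharp} finishes the
proof.
\end{proof}

\begin{rem}\label{rem:ht}
No quasi-convex energy $\I$ which induces $\mu^{ht}$ has exactly the isotropic seminorms
as its minimal seminorms. To see this, define maps $\R^2\to\ell^\infty_3$ by
\begin{align*}
L_0(x,y)&=(3x+y,\ x+2y,\ x-3y),\\
L_1(x,y)&=(3x-y,\ x+3y,\ x-2y).
\end{align*}
Their difference has rank one. They induce the norms $\max\{|3x\pm y|,|x\mp3y|\}$, which
are isotropic. Their mean induces $s=\max\{3|x|,|x|+\frac52|y|\}$. All three norms have
$\J^{ht}=20/\pi$. If the first two are $\I$-minimal, then so is $s$, by Lemma
\ref{lem:rankone}. But $s$ attains its maximum on $S^1$ only at $\pm(1,0)$, so it is not
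isotropic.
\end{rem}

\section{The Korevaar--Schoen energy}\label{sec:ks}

\subsection{Minimal norms}
The first lemma is a criterion of a type familiar in convex geometry, see \cite{GM00}.

\begin{lem}\label{lem:moment}
A norm $s$ is $I^2$-minimal if and only if
\begin{equation}\label{eq:moment}
\int_0^{2\pi}s(\cos\theta,\sin\theta)^2\,e^{2i\theta}\,d\theta=0 .
\end{equation}
The $I^2$-minimal norm in an $\SL$-orbit is unique up to rotations.
\end{lem}

\begin{proof}
The function $\Phi(T)=I^2(s\circ T)$ is convex on the space of matrices. If $\det T>0$,
the substitution $w=Tv/|Tv|$ gives
$$\Phi(T)=\frac1{\pi\det T}\int_{S^1}s(w)^2\,|T^{-1}w|^{-4}\,dw .$$
So $\Phi$ is smooth near the identity, and its derivative there in the direction $S$ is
$\frac1\pi\int_{S^1}s(w)^2\,(4\langle Sw,w\rangle-\tr S)\,dw$. If $s$ is minimal, this
vanishes for all $S\in\mathfrak p$, which is \eqref{eq:moment}.

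Conversely, if \eqref{eq:moment} holds, the derivative equals $I^2(s)\tr S$ for every
matrix $S$. By convexity, $\Phi(T)\ge I^2(s)(\tr T-1)$. For $T=e^S$ with
$0\ne S\in\mathfrak p$ we have $\tr T>2$, and hence $\Phi(T)>I^2(s)$.
\end{proof}

\subsection{The optimal constant}

\begin{prop}\label{prop:ks}
If $s$ is an $I^2$-minimal norm and $v\in S^1$, then
$$\frac{\pi}{2(\pi+2)}\,I^2(s)\le s(v)^2\le\frac{\pi}{\pi+2}\,I^2(s).$$
\end{prop}

\begin{proof}
After rotating and scaling we may assume $v=(1,0)$ and $s(v)=1$. Define a norm $\sigma$
by $\sigma(x,y)^2=\frac12\big(s(x,y)^2+s(x,-y)^2\big)$, and put
$h(\theta)=\sigma(\cos\theta,\sin\theta)$. The function $h$ is even and $\pi$-periodic,
and $h(0)=1$. By \eqref{eq:moment}, for every real $\lambda$,
$$N:=\frac\pi4I^2(s)=\int_0^{\pi/2}h^2\,w_\lambda\,d\theta,\qquad
w_\lambda(\theta)=1+\lambda\cos2\theta .$$
We must show $\frac{\pi+2}4\le N\le\frac{\pi+2}2$. If $\lambda>1$, there is
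$\psi\in(\frac\pi4,\frac\pi2)$ such that $w_\lambda$ is positive on $[0,\psi)$ and
negative on $(\psi,\frac\pi2]$. The functions $t\mapsto\sigma(1,t)$ and
$t\mapsto\sigma(t,1)$ are convex and even, hence non-decreasing for $t\ge0$.

For the upper bound take $\lambda=2+4/\pi$. Choose $b\ge0$ with
$\sigma(1,\tan\psi)=1+b\tan\psi$. By convexity, $h\le\cos\theta+b\sin\theta$ on
$[0,\psi]$, and the opposite inequality holds on $[\psi,\frac\pi2]$. Therefore
\begin{align*}
N&\le\int_0^{\pi/2}(\cos\theta+b\sin\theta)^2\,w_\lambda\,d\theta
=\frac\pi4(1+b^2)+b+\frac{\lambda\pi}8(1-b^2)\\
&=\frac{\pi+2}2-\frac{(1-b)^2}2 .
\end{align*}

For the lower bound take $\lambda=(2\pi+4)/(\pi+4)$. Then
\begin{align*}
\int_0^{\pi/4}\cos^2\theta\;w_\lambda\,d\theta
&=\frac{\pi+2}8+\lambda\,\frac{\pi+4}{16}=\frac{\pi+2}4,\\
\int_{\pi/4}^{\pi/2}\sin^2\theta\;w_\lambda\,d\theta
&=\frac{\pi+2}8-\lambda\,\frac{\pi+4}{16}=0 .
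\end{align*}
On $[0,\frac\pi4]$ we have $h\ge\cos\theta$ and $w_\lambda>0$. The function
$h(\theta)/\sin\theta=\sigma(\cot\theta,1)$ is non-increasing on
$[\frac\pi4,\frac\pi2]$. If $b$ denotes its value at $\psi$, then
$h^2w_\lambda\ge b^2\sin^2\theta\;w_\lambda$ on this interval. Integrating over the two
intervals gives $N\ge\frac{\pi+2}4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
A minimal seminorm is a norm or zero. So Theorem \ref{thm:general} and Proposition
\ref{prop:ks} show that minimizers are $\sqrt2$-quasiconformal. The supremum norm is
invariant under rotation by $\pi/2$ and therefore satisfies \eqref{eq:moment}. Its
maximum and minimum on $S^1$ have ratio $\sqrt2$. By Remark \ref{rem:sharp}, the constant
is optimal.
\end{proof}

\begin{rem}\label{rem:dirichlet}
Let $s$ be a norm. Consider the ellipses $T(D)$ for which the mean value of $s(Tv)^2$
over $v\in S^1$ is at most $1$. By Lemma \ref{lem:moment}, exactly one of them has
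largest area, and its shape is determined by \eqref{eq:moment} for $s\circ T$. The
Dirichlet area $\mu^D$ is the Haar measure which gives this ellipse the measure $\pi$.
Moreover, $\J^D=\frac12I^2$ on minimal norms. Hence Proposition \ref{prop:ks} and
\eqref{eq:resh} give $q(\mu^D)=\frac12+\frac1\pi$, with equality at the supremum norm.
\end{rem}

\section{Strict convexity of the Hausdorff area}\label{sec:hausdorff}
This section contains the proof of Theorem \ref{thm:hausdorff}. Its first two lemmas
recast the argument of \cite{BI12} in terms of curves.

\subsection{Curves and forms}
For $s\in\mathfrak S_2$ let $\mathcal C(s)$ be the set of Lipschitz curves $c:\R\to\R^2$
such that $c(t+\pi)=-c(t)$ and, for almost every $t$,
$$|v\wedge\dot c(t)|\le s(v)\quad\text{for all }v\in\R^2 .$$
The last condition says that $\dot c(t)$ lies in the rotation of $K_s$ by $\pi/2$. For
$t\in[0,\pi]$ we have
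\begin{equation}\label{eq:primitive}
c(t)=\frac12\int_0^t\dot c-\frac12\int_t^\pi\dot c .
\end{equation}
Conversely, by this formula, any measurable function on $[0,\pi]$ with values in the
rotated set is the derivative of a curve in $\mathcal C(s)$.

By a \emph{form} we mean a functional
$$\Omega(c)=\int_0^\pi\!\!\int_0^\pi k(t,\tau)\;\dot c(t)\wedge\dot c(\tau)\,dt\,d\tau$$
with a bounded measurable kernel $k$. It satisfies $\Omega(Tc)=\det T\cdot\Omega(c)$ for
linear $T$. Forms are continuous under uniform convergence of uniformly Lipschitz curves,
because the derivatives then converge weakly in $L^2$ and $k$ defines a compact operator.
By \eqref{eq:primitive}, the functionals $c\mapsto c(0)\wedge c(t)$ are forms, and so are
their integrals against bounded functions of $t\in[0,\pi]$. Another form is
$$A(c)=\frac1\pi\int_0^\pi c\wedge\dot c\,dt
=\frac1\pi\iint_{0<t<\tau<\pi}\dot c(t)\wedge\dot c(\tau)\,dt\,d\tau .$$

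\begin{lem}\label{lem:forms}
For every form $\Omega$, the function
$\J_\Omega(s)=\sup_{c\in\mathcal C(s)}|\Omega(c)|$ is continuous, monotone,
$2$-homogeneous and quasi-convex. It is invariant under linear maps of determinant
$\pm1$, and it vanishes on seminorms which are not norms.
\end{lem}

\begin{proof}
Monotonicity and homogeneity are clear, and they imply continuity at norms. At the other
seminorms, vanishing and continuity follow from $\J_\Omega\le\pi^2\sup|k|\cdot\J^*$. If
$|\det T|=1$, then $c\in\mathcal C(s\circ T)$ if and only if $Tc\in\mathcal C(s)$. This
gives the invariance.

Let $L$ and $\psi$ be as in the definition of quasi-convexity, and let
$c\in\mathcal C(\|L\cdot\|)$. By the Hahn--Banach theorem, for almost every $t$ there is
$F_t\in Y^*$ with $\|F_t\|\le1$ and $F_t(Lv)=v\wedge\dot c(t)$ for all $v$. Taking the
functional which is shortest for an auxiliary Euclidean norm, we make this choice
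measurable in $t$. Define a constant $2$-form on $Y$ by
$$\omega=\int_0^\pi\!\!\int_0^\pi k(t,\tau)\,F_t\wedge F_\tau\,dt\,d\tau .$$
For a linear map $M:\R^2\to Y$, the equation $F_t(Mv)=v\wedge\dot c_M(t)$ defines a curve
$c_M\in\mathcal C(\|M\cdot\|)$. We have $\omega(Me_1,Me_2)=\Omega(c_M)$ and $c_L=c$. By
Stokes' theorem,
$$\pi|\Omega(c)|=\Big|\int_DL^*\omega\Big|=\Big|\int_D\psi^*\omega\Big|
\le\int_D\J_\Omega(\|D\psi_z\cdot\|)\,dz .$$
Take the supremum over $c$.
\end{proof}

Let $s$ be a norm with $\J^b(s)=1$, that is, $|B_s|=\pi$. A \emph{natural curve} of $s$
is a counterclockwise Lipschitz parametrization $c$ of $\partial B_s$ with
$c\wedge\dot c=1$ almost everywhere. It sweeps out area at the rate $\frac12$, so
$c(t+\pi)=-c(t)$. A natural curve can be started at any point of $\partial B_s$. It
belongs to $\mathcal C(s)$, because the tangent line at $c(t)$ supports $B_s$, and it
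satisfies $A(c)=1$. The next lemma is a version of the isoperimetric inequality in a
normed plane \cite{Bus47}.

\begin{lem}\label{lem:isop}
Let $\J^b(s)=1$ and $c\in\mathcal C(s)$. Then $A(c)\le1$, and equality holds only if $c$
is a natural curve of $s$.
\end{lem}

\begin{proof}
Put $B=B_s$, and let $Z$ be the symmetric convex set of all points
$\frac12\int_0^\pi g\,\dot c\,dt$ with $g$ measurable and $|g|\le1$. By
\eqref{eq:primitive}, the curve $c$ lies in $Z$. The area of $Z$ and its mixed area with
$B$ are
\begin{align*}
|Z|&=\iint_{0<t<\tau<\pi}|\dot c(t)\wedge\dot c(\tau)|\,dt\,d\tau\ \ge\ \pi A(c),\\
V(Z,B)&=\int_0^\pi\max_{v\in B}\,v\wedge\dot c(t)\,dt\ \le\ \pi .
\end{align*}
Indeed, if $\dot c$ is a step function, these are the usual formulas for a sum of
segments, and the general case follows by approximation. Minkowski's inequality
\cite[Section 7.2]{Sch14} states that $|Z|\,|B|\le V(Z,B)^2$, with equality for convex
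bodies only if they are homothetic. Hence $|Z|\le\pi$ and $A(c)\le1$.

Suppose $A(c)=1$. Then $Z=B$, since the two sets are homothetic, symmetric and of equal
area. Moreover, $\max_{v\in B}v\wedge\dot c(t)=1$ for almost every $t$, and
$\dot c(t)\wedge\dot c(\tau)\ge0$ for almost all $0<t<\tau<\pi$. Using
\eqref{eq:primitive} we get, for almost every $t$,
$$c(t)\wedge\dot c(t)=\frac12\int_0^\pi|\dot c(\tau)\wedge\dot c(t)|\,d\tau
=\max_{v\in Z}\,v\wedge\dot c(t)=1 .$$
Thus $c(t)\in B$ maximizes a non-zero linear function on $B$, and so it lies on
$\partial B$. Hence $c$ is a natural curve.
\end{proof}

\subsection{Separating natural curves}
The form $A$ takes the value $1$ on the natural curves of all norms. We now find forms
which single out one linear equivalence class of natural curves.

Put $y_c(t)=c(0)\wedge c(t)$. If $c$ is natural, then $y_c>0$ on $(0,\pi)$. Fix a norm
$s$ with $\J^b(s)=1$. Fix also a natural curve $\gamma$ of $s$ such that $B_s$ has only
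one supporting line at $\gamma(0)$. For $0<\eps<\pi/2$ and a natural curve $c$ of any
norm $\sigma$ with $\J^b(\sigma)=1$, define
$$\Delta_\eps(c)=\int_\eps^{\pi-\eps}
\Big(y_c^{-2}-y_\gamma^{-2}+2y_\gamma^{-3}(y_c-y_\gamma)\Big)\,dt .$$
Since $y\mapsto y^{-2}$ is strictly convex, the integrand is non-negative, and it
vanishes only where $y_c=y_\gamma$.

\begin{lem}\label{lem:separate}
There are forms $\Theta_\eps$ with $\lim_{\eps\to0}\Theta_\eps(\gamma)=0$ such that
$\Theta_\eps(c)\ge\Delta_\eps(c)$ for every natural curve $c$. Moreover, if
$\Delta_\eps(c)=0$ for all $\eps$, then $c=T\gamma$ for some $T\in\SL$.
\end{lem}

\begin{proof}
Let $c$ be a natural curve of $\sigma$. Choose a linear function $x$ with $x(c(0))=1$ and
$|x|\le1$ on $B_\sigma$, and put $x_c=x\circ c$. The functions $x$ and
$v\mapsto c(0)\wedge v$ are linear coordinates of determinant $1$, in which
$c=(x_c,y_c)$. Hence $x_c\dot y_c-y_c\dot x_c=1$, and
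\begin{equation}\label{eq:wronski}
\frac{d}{dt}\,\frac{x_c}{y_c}=-\frac1{y_c^2}\quad\text{on }(0,\pi).
\end{equation}
If $\Delta_\eps(c)=0$ for all $\eps$, then $y_c=y_\gamma$. By \eqref{eq:wronski},
$x_c-x_\gamma$ is then a constant multiple of $y_\gamma$. This proves the last statement.

For $0<t<\pi$, the segment from $0$ to $c(t)$ cuts the upper half of $B_\sigma$ into two
sectors, of areas $t/2$ and $(\pi-t)/2$. Each of them contains a triangle of area
$y_c(t)/2$. By convexity, $y_c$ is first non-decreasing and then non-increasing on
$[0,\pi]$. So one of the two sectors lies in the rectangle $[-1,1]\times[0,y_c(t)]$.
Therefore
$$\tfrac14\min\{t,\pi-t\}\le y_c(t)\le\min\{t,\pi-t\}.$$
For $\eps/4\le y\le\eps$ one has $1/y\le1/\eps+4(\eps-y)/\eps^2$. Using
\eqref{eq:wronski} and $|x_c|\le1$, we obtain
\begin{equation}\label{eq:finitepart}
\int_\eps^{\pi-\eps}y_c^{-2}\,dt
=\frac{x_c(\eps)}{y_c(\eps)}-\frac{x_c(\pi-\eps)}{y_c(\pi-\eps)}
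\le\frac{10}\eps-\frac4{\eps^2}\big(y_c(\eps)+y_c(\pi-\eps)\big).
\end{equation}
Define the form
\begin{align*}
\Theta_\eps(c)={}&\Big(\frac{10}\eps-3\int_\eps^{\pi-\eps}y_\gamma^{-2}\,dt\Big)A(c)
-\frac4{\eps^2}\big(y_c(\eps)+y_c(\pi-\eps)\big)\\
&+2\int_\eps^{\pi-\eps}y_\gamma^{-3}\,y_c\,dt .
\end{align*}
On natural curves $A=1$, so \eqref{eq:finitepart} gives $\Theta_\eps(c)\ge\Delta_\eps(c)$.

It remains to estimate $\Theta_\eps(\gamma)$. As $t\to0$, the supporting lines at
$\gamma(t)$ converge to the unique supporting line $\{x=1\}$ at $\gamma(0)$. Since
$\dot\gamma$ is bounded, $\dot x_\gamma(t)\to0$ outside a null set. Thus
$x_\gamma(t)=1+o(t)$ and
$$\dot y_\gamma=(1+y_\gamma\dot x_\gamma)/x_\gamma=1+o(t),\qquad y_\gamma(t)=t+o(t^2).$$
Since $\gamma(\pi-\eps)=-\gamma(-\eps)$, we get
$y_\gamma(\eps)+y_\gamma(\pi-\eps)=2\eps+o(\eps^2)$. The equality in
\eqref{eq:finitepart} gives $\int_\eps^{\pi-\eps}y_\gamma^{-2}\,dt=2/\eps+o(1)$. Hence
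$\Theta_\eps(\gamma)=\frac{10}\eps-\frac2\eps-\frac8\eps+o(1)=o(1)$.
\end{proof}

\begin{prop}\label{prop:strict}
Let $s$ be a norm with $\J^b(s)=1$ and let $\delta>0$. Then there are a form $\Omega$ and
a number $C\ge1$ such that
$$\J_\Omega+\J^i\le C\,\J^b\ \text{ on }\mathfrak S_2
\qquad\text{and}\qquad\J_\Omega(s)+\J^i(s)>C-\delta .$$
\end{prop}

\begin{proof}
Let $\mathcal X$ be the set of pairs $(\sigma,c)$, where $\sigma$ is an isotropic norm
with $\J^b(\sigma)=1$ and $c\in\mathcal C(\sigma)$. For such pairs
$I_+^2(\sigma)=\J^i(\sigma)\le2$. By the Arzel\`a--Ascoli theorem, $\mathcal X$ is compact
in the topology of uniform convergence, and all forms are continuous on $\mathcal X$. By
Lemma \ref{lem:isop}, $A\le1$ on $\mathcal X$, and $c$ is a natural curve of $\sigma$ on
the compact subset $\mathcal X_0=\{A=1\}$.

Choose $\gamma$, $\Delta_\eps$ and $\Theta_\eps$ for $s$ as above, and consider the
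compact set
$$\mathcal X_1=\{(\sigma,c)\in\mathcal X_0\mid\J^i(\sigma)\ge\J^i(s)+\delta/2\}.$$
If $(\sigma,c)\in\mathcal X_1$, then $\sigma$ is not in the $\SL$-orbit of $s$. So
$\Delta_\eps(c)>0$ for some $\eps$, by Lemma \ref{lem:separate}. The functions
$\Delta_\eps$ are continuous on $\mathcal X_0$, and they increase as $\eps$ decreases. By
compactness there is $\eta>0$ such that $\Delta_\eps\ge\eta$ on $\mathcal X_1$ for all
small $\eps$. Fix such an $\eps$ with $\Theta_\eps(\gamma)<\eta\delta/2$, and set
$$\Theta=\big(\J^i(s)+\delta/2\big)A+\eta^{-1}\Theta_\eps .$$
Then $\Theta(\gamma)<\J^i(s)+\delta$. We claim that
$$\J^i(\sigma)<\Theta(c)\quad\text{for all }(\sigma,c)\in\mathcal X_0 .$$
Outside $\mathcal X_1$ this holds because $\Theta_\eps\ge0$ on $\mathcal X_0$. On
$\mathcal X_1$ it holds because $\Theta(c)>\J^i(s)+1\ge2$.

The set of all $(\sigma,c)\in\mathcal X$ with $\J^i(\sigma)\ge\Theta(c)$ is therefore
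compact and disjoint from $\mathcal X_0$. So $1-A$ has a positive lower bound on it. Hence
there is $C\ge1$ with
$$\J^i(\sigma)-\Theta(c)\le C\,(1-A(c))\quad\text{on }\mathcal X .$$
Put $\Omega=CA-\Theta$. Then $\Omega(c)+\J^i(\sigma)\le C$ on $\mathcal X$. A reflection
of $\R^2$ preserves $\mathcal X$ and $\J^i$ and changes the sign of $\Omega$. So the same
inequality holds with $|\Omega(c)|$ in place of $\Omega(c)$. This proves
$\J_\Omega+\J^i\le C\J^b$ on isotropic norms with $\J^b=1$. By homogeneity and invariance
it holds on all norms, and on the remaining seminorms both sides vanish. Finally,
$$\J_\Omega(s)\ge\Omega(\gamma)=C-\Theta(\gamma)>C-\J^i(s)-\delta .\qedhere$$
\end{proof}

\subsection{Construction of the energy}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
Let $s$ be a non-isotropic norm with $\J^b(s)=1$. By \eqref{eq:resh}, the number
$\delta=I_+^2(s)-\J^i(s)$ is positive. Take $\Omega$ and $C$ from Proposition
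\ref{prop:strict} and set
$$\I_s=\max\Big\{\J^b,\ \frac1C\big(I_+^2+\J_\Omega\big)\Big\}.$$
By Lemma \ref{lem:forms} and the quasi-convexity of $\mu^b$ \cite{BI12}, this is a
quasi-convex definition of energy. The two inequalities of the proposition give
\begin{equation}\label{eq:sandwich}
\J^b\le\I_s\le\J^b+\big(I_+^2-\J^i\big)\le I_+^2
\qquad\text{and}\qquad\I_s(s)>\J^b(s).
\end{equation}

The open cones $\{\I_s>\J^b\}$ cover the set of non-isotropic norms. Since
$\mathfrak S_2$ is a separable metric space, countably many of them suffice, say those
belonging to $s_1,s_2,\dots$. Define
$$\I=\sum_{k=1}^\infty2^{-k}\,\I_{s_k}.$$
By \eqref{eq:sandwich}, the series converges locally uniformly. So $\I$ is a quasi-convex
definition of energy, and $\I\ge\J^b$. By \eqref{eq:sandwich} and \eqref{eq:resh},
equality holds on isotropic seminorms. The inequality is strict on non-isotropic norms by
the choice of the $s_k$. It is also strict on non-zero seminorms which are not norms,
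since $\J^b$ vanishes there.

The $\SL$-orbit of every norm contains an isotropic norm. Hence the infimum of $\I$ on
the orbit is the value of $\J^b$, and it is attained exactly at the isotropic norms. Thus
$\I$ induces $\mu^b$, and the $\I$-minimal seminorms are exactly the isotropic ones. The
statement about minimizers now follows from Theorem \ref{thm:general}.
\end{proof}

\end{document}
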